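\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{{\bf On Minrank and Forbidden Subgraphs\\ without the Local Lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$ and a field $\Fset$, let $g(n,H,\Fset)$ be the largest {\em minrank} over $\Fset$ of the complement of an $H$-free graph on $n$ vertices.
Haviv proved a general lower bound on this quantity for finite fields, combining the asymmetric Lov\'asz Local Lemma with three lemmas of Golovnev, Regev, and Weinstein.
We give a short proof of this bound from first principles.
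The graph is drawn from a distribution supported on $H$-free graphs, so a single union bound suffices, and this union bound is a geometric series.
The constant we obtain does not depend on $H$, and one more lemma extends the result to all fields.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on the vertex set $[n]=\{1,\ldots,n\}$, and let $\Fset$ be a field.
A matrix $M \in \Fset^{n \times n}$ {\em represents} $G$ if its diagonal has no zeros and $M_{i,j}=0$ whenever $\{i,j\}$ is an edge of the complement $\overline{G}$.
The least rank of such a matrix is the {\em minrank} of $G$, written $\minrank_\Fset(G)$.
The parameter goes back to Haemers~\cite{Haemers79}, who used it to bound the Shannon capacity.

Call a graph {\em $H$-free} if none of its subgraphs is isomorphic to $H$.
Haviv~\cite{Haviv18} asked how large $\minrank_\Fset(G)$ can be if $G$ has $n$ vertices and $\overline{G}$ is $H$-free, and denoted the answer by $g(n,H,\Fset)$.
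The aim of this paper is to give a simpler proof of his general lower bound on this quantity.

\subsection{Our Contribution}

If $H$ has $h$ vertices and $f \geq 3$ edges, put $\gamma(H)=\frac{h-2}{f-1}$, and let $\gamma_0(H)$ be the smallest value of $\gamma$ on a subgraph of $H$ with three or more edges.
All logarithms are to base $2$.
The following is Theorem~1.2 of~\cite{Haviv18}, with an absolute constant in place of the constant $c(H)$ given there.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least $3$ edges. For every $n \geq 1$ and every finite field $\Fset$,
\[ g(n,H,\Fset) \geq \frac{n^{1-\gamma_0(H)}}{66 \cdot \log (n \cdot |\Fset|)}. \]
\end{theorem}

The proof uses only elementary counting and linear algebra.
Its main step is to sample an $H$-free graph with probability proportional to $\lambda^{\text{number of edges}}$, where $\lambda$ is of order $n^{-\gamma(H)}$.
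Allowing one more pair of vertices to serve as an edge multiplies the total weight of the $H$-free graphs by at least $1+\lambda/2$.
Hence the sampled graph misses any given $s$ pairs with probability at most $(1+\lambda/2)^{-s}$, and this is all we need to know about it.

Changing one count removes the dependence on the field.
The resulting bound, with a constant depending on $H$, was stated by Alon, Balla, Gishboliner, Mond, and Mousset~\cite{ABGMM}.
They obtain it by combining their method with the proof in~\cite{Haviv18}, and omit the details.

\begin{theorem}\label{thm:fields}
Let $H$ be a graph with at least $3$ edges. For every $n \geq 2$ and every field $\Fset$,
\[ g(n,H,\Fset) \geq \frac{n^{1-\gamma_0(H)}}{194 \cdot \log n}. \]
\end{theorem}

For completeness, we also prove the other theorem announced in~\cite{Haviv18} (Theorem~1.3 there), which is independent of the above.
In this case we keep the original idea and only shorten its execution.

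\begin{theorem}\label{thm:nonbip}
If $H$ is not bipartite, then for some $\delta=\delta(H)>0$ and all sufficiently large $n$ there is an $H$-free graph $G$ on $n$ vertices with $\minrank_\R(G) \leq n^{1-\delta}$.
\end{theorem}

\subsection{Related Work}

\paragraph{Random $H$-free Graphs.}
The proof in~\cite{Haviv18} follows Spencer's treatment of Ramsey numbers~\cite{Spencer77}.
It considers a random digraph with two families of bad events, one for the copies of $H$ and one for the matrices.
It then builds a dependency digraph, assigns weights to the events, and balances four constants to meet the conditions of the Local Lemma.
Lemma~\ref{lemma:random} below replaces all of these steps.

Alteration offers another way to find an $H$-free graph that meets every member of a given family of edge sets.
This method of Erd\H{o}s~\cite{Erdos61} and Krivelevich~\cite{Krivelevich95} was applied to general families by Gunby, He, and Narayanan~\cite{GHN} for the triangle and by Warnke~\cite{Warnke} for general $H$.
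Their statements are the closest to Lemma~\ref{lemma:random} that we know of.
Their proofs rest on large deviation estimates, which are not needed here.
Our distribution is an instance of the well-known hard-core model (see, e.g.,~\cite{DJPR}).
The idea of avoiding the Local Lemma by comparing consecutive counts appears in the work of Rosenfeld~\cite{Rosenfeld20} and of Wanless and Wood~\cite{WW} on colorings.
In our setting the comparison does not even require an induction hypothesis, because deleting edges keeps a graph $H$-free.

\paragraph{Sparse Bases.}
Passing to a principal submatrix, choosing sparse bases for it greedily, and encoding it by these bases are ideas of Golovnev, Regev, and Weinstein~\cite{GRW}.
As in~\cite{Haviv18,ABGMM}, we follow this strategy, and Lemmas~\ref{lemma:count} and~\ref{lemma:submatrix} are versions of their lemmas, proved here in full.
Our formulation classifies the matrices by one parameter instead of three (order, rank, and sparsity).
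It needs neither a separate inequality between rank and sparsity nor a separate enumeration of vertex subsets.

\paragraph{Zero-patterns.}
For Theorem~\ref{thm:fields} we count zero-patterns instead of matrices, as in~\cite{ABGMM}, using the linear independence argument of R\'onyai, Babai, and Ganapathy~\cite{RBG}.

\subsection{Outline}
Sections~\ref{sec:random}--\ref{sec:proof} contain the entire proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:fields} is derived in Section~\ref{sec:fields}, and Theorem~\ref{thm:nonbip} is proved in Section~\ref{sec:nonbip}.

\section{The Lower Bound on $g(n,H,\Fset)$}

We first prepare the random graph and the family of matrices that it has to rule out.

\subsection{Random $H$-free Graphs}\label{sec:random}

A graph on $[n]$ is identified here with its edge set, a subset of $K=\binom{[n]}{2}$.

\begin{lemma}\label{lemma:random}
Let $H$ be a graph with $h$ vertices and $f \geq 3$ edges, and put $\gamma=\gamma(H)$.
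For every $n \geq 1$ there is a distribution on $H$-free graphs $\Gamma \subseteq K$ such that for every $S \subseteq K$,
\[ \Pr[\Gamma \cap S = \emptyset] \leq 2^{-|S|/(8n^\gamma)}. \]
\end{lemma}

\begin{proof}
Put $\lambda = n^{-\gamma}/4$ and give each graph $\Gamma$ the weight $\lambda^{|\Gamma|}$.
For $E \subseteq K$, let $Z(E) \geq 1$ be the total weight of the $H$-free graphs contained in $E$.
We choose each $H$-free graph $\Gamma$ with probability $\lambda^{|\Gamma|}/Z(K)$.

Fix $E \subseteq K$ and $e \in K \setminus E$, and let $B$ be the total weight of the $H$-free graphs $\Gamma \subseteq E$ for which $\Gamma \cup \{e\}$ is not $H$-free.
Each of them contains a set $T$ of $f-1$ edges that forms a copy of $H$ together with $e$.
There are at most $2f \cdot n^{h-2}$ such sets $T$: choose the edge of $H$ mapped to $e$, its orientation, and the images of the other vertices.
For a fixed $T$, the $H$-free graphs $\Gamma$ with $T \subseteq \Gamma \subseteq E$ have total weight at most $\lambda^{f-1} \cdot Z(E)$, since $\Gamma \mapsto \Gamma \setminus T$ maps them injectively to $H$-free subsets of $E$.
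Therefore,
\[ B \leq 2f \cdot n^{h-2} \cdot \lambda^{f-1} \cdot Z(E) = \frac{2f}{4^{f-1}} \cdot Z(E) \leq \frac{Z(E)}{2}. \]
Splitting the $H$-free subsets of $E \cup \{e\}$ according to whether they contain $e$, we get
\[ Z(E \cup \{e\}) = Z(E) + \lambda \cdot (Z(E)-B) \geq (1+\lambda/2) \cdot Z(E). \]
Now add the pairs of $S$ to $K \setminus S$ one at a time. This gives
\[ \Pr[\Gamma \cap S = \emptyset] = \frac{Z(K \setminus S)}{Z(K)} \leq (1+\lambda/2)^{-|S|} \leq 2^{-\lambda |S|/2}, \]
where the last step uses $1+x \geq 2^x$ for $x \in [0,1]$.
\end{proof}

\subsection{Matrices with Sparse Bases}\label{sec:sparse}

A {\em row basis} of a matrix is a set of its rows that is a basis of its row space, and a {\em column basis} is defined likewise.
For an integer $t \geq 1$, a nonzero matrix has {\em $t$-sparse bases} if it has a row basis and a column basis, each containing at most $t$ nonzero entries in total.

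\begin{lemma}\label{lemma:count}
If $\Fset$ is finite, then at most $(n^2 \cdot |\Fset|)^{2t}$ matrices in $\Fset^{n \times n}$ have $t$-sparse bases.
\end{lemma}

\begin{proof}
Let $I$ and $J$ index a row basis $A_{I,*}$ and a column basis $A_{*,J}$ of a nonzero matrix $A$, over any field.
Then $A = X \cdot A_{I,*}$ for some matrix $X$, and so $A_{*,J} = X \cdot A_{I,J}$.
As the columns of $A_{*,J}$ are linearly independent, the square matrix $A_{I,J}$ is invertible, and
\begin{equation}\label{eq:recover}
A = A_{*,J} \cdot (A_{I,J})^{-1} \cdot A_{I,*}.
\end{equation}
If each basis has at most $t$ nonzero entries, record them in a list of exactly $t$ triples $(i,j,A_{i,j})$, with repetitions if necessary.
Basis vectors are nonzero, so the two lists determine $I$, $J$, $A_{I,*}$, and $A_{*,J}$, and by~\eqref{eq:recover} they determine $A$.
Each list can be chosen in at most $(n^2 \cdot |\Fset|)^{t}$ ways.
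\end{proof}

For $M \in \Fset^{n \times n}$ and $R \subseteq [n]$, let $M_R$ be the $n \times n$ matrix that agrees with $M$ on $R \times R$ and is zero elsewhere.

\begin{lemma}\label{lemma:submatrix}
Let $L \geq 1$ be an integer, and let $M$ be an $n \times n$ matrix over any field, with no zeros on its diagonal and with $\rank(M) < n/L$.
Then for some $R \subseteq [n]$ and $t \geq 1$, the matrix $M_R$ has $t$-sparse bases and at least $(L-1) \cdot t$ nonzero entries off the diagonal.
\end{lemma}

\begin{proof}
Choose $R$ minimal under inclusion subject to $|R| > L \cdot \rank(M_R)$; the set $[n]$ satisfies this condition.
Then $R$ is nonempty, so $r = \rank(M_R) \geq 1$.
Let $s$ be the number of nonzero entries of $M_R$, and put $t = \lfloor s/L \rfloor$.
Sort the rows of $M_R$ indexed by $R$ by their numbers of nonzero entries, $w_1 \leq \cdots \leq w_{|R|}$, and note that $|R| > rL$.

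For $0 \leq j < r$, the indices of the first $jL+1$ rows form a proper subset $T$ of $R$.
By minimality, $\rank(M_T) \geq |T|/L > j$, so these rows span a space of dimension greater than $j$.
Thus, for $j=0,\ldots,r-1$ in turn, we can pick one of the first $jL+1$ rows outside the span of the $j$ rows picked earlier.
The result is a row basis whose number of nonzero entries is at most
\[ \sum_{j=0}^{r-1} w_{jL+1} \leq \sum_{j=0}^{r-1} \frac{w_{jL+1} + \cdots + w_{jL+L}}{L} \leq \frac{s}{L}, \]
and hence at most $t$. The same argument applies to the columns.

Every column of $M_R$ indexed by $R$ is nonzero, so it is nonzero in some row of the row basis.
It follows that $t \geq |R| \geq 1$, and that $M_R$ has $s-|R| \geq Lt-t$ nonzero entries off the diagonal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A graph that is free of a subgraph of $H$ is also free of $H$.
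We may therefore replace $H$ by a subgraph attaining $\gamma_0(H)$, and prove the bound with $\gamma=\gamma(H)$ in place of $\gamma_0(H)$.
Put
\[ L = 1 + \big\lceil 64 \cdot n^\gamma \log (n \cdot |\Fset|) \big\rceil \leq 66 \cdot n^\gamma \log (n \cdot |\Fset|). \]
Draw $\Gamma$ as in Lemma~\ref{lemma:random}, and let $G$ be its complement.
Since $\overline{G}=\Gamma$ is always $H$-free, it is enough to show that $\minrank_\Fset(G) \geq n/L$ with positive probability.

For $A \in \Fset^{n \times n}$, let $S(A)$ be the set of pairs $\{i,j\} \in K$ with $A_{i,j} \neq 0$ or $A_{j,i} \neq 0$, and define
\[ \mathcal{S}_t = \big\{ S(A) ~:~ A \text{ has $t$-sparse bases and } |S(A)| \geq (L-1) \cdot t/2 \big\}. \]
If a matrix $M$ of rank less than $n/L$ represents $G$, then $\Gamma$ is disjoint from $S(M_R)$ for every $R$.
By Lemma~\ref{lemma:submatrix}, it is then disjoint from a member of $\mathcal{S}_t$ for some $t \geq 1$.
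Lemma~\ref{lemma:random} and the union bound give
\begin{equation}\label{eq:union}
\Pr \big[ \minrank_\Fset(G) < n/L \big] \leq \sum_{t \geq 1} |\mathcal{S}_t| \cdot 2^{-(L-1)t/(16 n^\gamma)}.
\end{equation}
By Lemma~\ref{lemma:count} and the choice of $L$, the right-hand side is at most
\[ \sum_{t \geq 1} (n^2 \cdot |\Fset|)^{2t} \cdot (n \cdot |\Fset|)^{-4t} = \sum_{t \geq 1} |\Fset|^{-2t} \leq \frac{1}{3}, \]
and the theorem follows. \qed

\subsection{Arbitrary Fields}\label{sec:fields}

The finiteness of $\Fset$ was needed only to bound $|\mathcal{S}_t|$. The next lemma does this over any field.

\begin{lemma}\label{lemma:patterns}
For every field $\Fset$, the matrices $A \in \Fset^{n \times n}$ with $t$-sparse bases give rise to at most $n^{10t}$ distinct sets $U(A) = \{(i,j) : i \neq j,~A_{i,j} \neq 0\}$.
\end{lemma}

\begin{proof}
The positions of the nonzero entries of the two bases can be listed in at most $n^{4t}$ ways, and they determine the index sets $I$ and $J$.
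Fix one choice. We show that the matrices consistent with it yield at most $n^{6t}$ sets.

Place a variable in each of these at most $2t$ positions, and zeros in the rest of the rows $I$ and the columns $J$.
The entries $P_{i,j}$ of $A_{*,J} \cdot \adj(A_{I,J}) \cdot A_{I,*}$, where $\adj$ denotes the adjugate, become polynomials of degree at most $n+1$.
By~\eqref{eq:recover}, evaluating $P_{i,j}$ at the entries of a consistent matrix $A$ gives $\det(A_{I,J}) \cdot A_{i,j}$, with $\det(A_{I,J}) \neq 0$.

For each set $U$ that occurs, let $x_U$ be the assignment given by one consistent matrix $A$ with $U(A)=U$, and put $Q_U = \prod_{(i,j) \in U} P_{i,j}$.
Then $Q_U(x_{W}) \neq 0$ if and only if $U \subseteq W$.
The polynomials $Q_U$ are therefore linearly independent: a nontrivial combination of them does not vanish at $x_W$, where $W$ is minimal among the sets with a nonzero coefficient.
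They have at most $2t$ variables and degree at most $(n^2-n)(n+1) < n^3$, so there are at most $(n^3)^{2t}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Argue as in Section~\ref{sec:proof} with
\[ L = 1+\lceil 192 \cdot n^\gamma \log n \rceil \leq 194 \cdot n^\gamma \log n. \]
Since $U(A)$ determines $S(A)$, Lemma~\ref{lemma:patterns} gives $|\mathcal{S}_t| \leq n^{10t}$.
The right-hand side of~\eqref{eq:union} is thus at most $\sum_{t \geq 1} n^{10t} \cdot n^{-12t} \leq \frac{1}{3}$.
\end{proof}

\section{Non-bipartite Graphs}\label{sec:nonbip}

The construction in~\cite{Haviv18} joins nearly complementary sets and bounds the minrank by the polynomial method.
We do the same with binary vectors of even weight, and exclude the odd cycle by a standard parity count in place of the induction used there.

\begin{proof}[Proof of Theorem~\ref{thm:nonbip}]
Let $\ell$ be the length of an odd cycle in $H$.
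Let $d$ be the least positive multiple of $2\ell$ with $2^{d-1} \geq n$, so that $2^d \leq 2^{2\ell+1} \cdot n$.
The vertices of $G$ are any $n$ vectors of even weight in $\{0,1\}^d$, and two of them are adjacent if they agree in fewer than $d/\ell$ coordinates.

No coordinate can change its value along every edge of an odd cycle.
The edges of a cycle of length $\ell$ would thus account for at least $d$ agreements, while each accounts for fewer than $d/\ell$.
So $G$ has no such cycle and is $H$-free.

Let $\Delta$ denote the Hamming distance, put $m = \frac{d}{2}-\frac{d}{2\ell}$, and define a real matrix, indexed by the vertices, by
\[ M_{x,y} = \prod_{j=1}^{m} \big( \Delta(x,y)-2j \big). \]
Its diagonal has no zeros. For distinct non-adjacent $x$ and $y$ we have $\Delta(x,y) \in \{2,4,\ldots,2m\}$, so $M$ represents $G$.
For a fixed $x$, the distance $\Delta(x,y)$ is an affine function of $y \in \{0,1\}^d$.
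Hence every row of $M$ is given by a multilinear polynomial in $y$ of degree at most $m$, and
\[ \rank(M) \leq \sum_{i=0}^{m} \binom{d}{i} \leq 2^{\beta d} \leq (2^{2\ell+1} \cdot n)^{\beta}, \]
where $\beta<1$ is the binary entropy of $\frac{m}{d} = \frac{1}{2}-\frac{1}{2\ell}$.
Any $0<\delta<1-\beta$ now works for all sufficiently large $n$.
\end{proof}

\end{document}
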